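# Equality of real Arnold complexity and real topological entropy for a family of birational transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a one-parameter family of area-preserving birational transformations of the real plane. Abarenkova, Anglès d'Auriac, Boukraa, Hassani and Maillard conjectured that its real cycles, and the real intersections of a line with its iterates, multiply at the same exponential rate. They also conjectured rational expressions for the two generating functions when the parameter tends to infinity. We prove both expressions and give the symbolic dynamics behind them. We then prove that, for every sufficiently large *finite* parameter, both growth rates exist and equal the exponential of the topological entropy of the real map. The map is not hyperbolic at these parameters, and all cycles are counted, including elliptic and degenerate ones. The common rate is continuous in the parameter and tends to the algebraic number 1.4291….

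## I. Introduction

The birational transformation

$$k_\epsilon(y,z)=\Bigl(z+1-\epsilon,\ y\,\frac{z-\epsilon}{z+1}\Bigr)\tag{1}$$

comes from lattice statistical mechanics. For all but countably many $\epsilon$, the degrees of its iterates grow like powers of the golden mean [2,3]. Its real dynamics depends much more strongly on $\epsilon$.

Let $H_N$ be the number of real fixed points of $k_\epsilon^N$. Let $\mathcal A_N$ be the number of real points of the line $y=(1-\epsilon)/2$ whose $N$-th image lies on that line. We count only orbits along which (1) is defined, and we count them without multiplicity. Put

$$\zeta^{real}_\epsilon(t)=\exp\sum_{N\ge1}\frac{H_N}{N}t^N,\qquad \mathcal A_\epsilon(t)=\sum_{N\ge1}\mathcal A_Nt^N .$$

From expansions up to order about fifteen, the authors of [1] conjectured that the growth rate $h_{real}$ of $H_N$ equals the growth rate $\lambda_{real}$ of $\mathcal A_N$. They also proposed the formulas (2) below, for which they had no symbolic interpretation.

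The closest rigorous results are due to Bedford and Diller. For $\epsilon<0$, $\epsilon\neq-1$, all cycles are real and the dynamics is essentially the golden mean shift [4]. For $\epsilon>1$, the set $K$ of real points with bounded orbit is compact, and for $\epsilon=3$ it is a single point [5]. We treat a range where the real entropy is neither maximal nor zero. Write $h_{top}$ for the topological entropy of $k_\epsilon$ on $K$.

**Theorem 1.** *For each $N$, the numbers $H_N$ and $\mathcal A_N$ are independent of $\epsilon$ once $\epsilon$ is large enough. The limiting series are*

$$\zeta^{real}_\infty(t)=\frac{1+t}{1-t^2-t^3-t^5},\qquad \mathcal A_\infty(t)=\frac{t\,(1+t^4)}{(1-t)(1-t^2-t^3-t^5)}.\tag{2}$$

**Theorem 2.** *There is $\epsilon_0$ such that, for every $\epsilon>\epsilon_0$,*

$$\lim_{N\to\infty}H_N^{1/N}=\lim_{N\to\infty}\mathcal A_N^{1/N}=e^{h_{top}}.\tag{3}$$

*This number is continuous in $\epsilon>\epsilon_0$. As $\epsilon\to\infty$ it tends to the positive root $\lambda_\infty=1.4291\ldots$ of $\lambda^5=\lambda^3+\lambda^2+1$.*

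Theorem 2 does not follow from general theory. For smooth surface maps, the entropy governs the growth of those cycles whose Lyapunov exponents are bounded away from zero [6,7]. But the fixed point of (1) is elliptic, and is typically surrounded by invariant circles [5]. Near such circles, an analytic area-preserving map can have super-exponentially many cycles [8].

We prove Theorem 1 in Section III. Section IV bounds the number of *complex* cycles with a given itinerary, and Section V derives estimates for large $\epsilon$. The main step is in Section VI, where real cycles are separated from complex ones by plurisubharmonic weights. Section VII gives the matching lower bound.

## II. A three-term recurrence for the birational transformation

### A. Change of variables

Put $\delta=1/(1+\epsilon)$, $x_n=\delta(1+z_n)$ and $q_n=\delta(1+z_n-y_n)$. Then (1) becomes the map $f:(x_n,q_n)\mapsto(x_{n+1},q_{n+1})$ given by

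$$q_{n+1}=q_n\frac{1-x_n}{x_n},\qquad x_{n+1}=x_n+q_{n+1}-1+\delta .\tag{4}$$

The line $q=0$ is translated along itself, so it contributes to neither count. Let $U=\{q\ne0\}\subset\mathbb C^2$, and write

$$\sigma_n=q_n+q_{n+1},\qquad w_n=1/\sigma_n,\qquad \kappa_n=w_{n-1}+w_n-1 .$$

For an orbit in $U$, the first equation in (4) reads $x_n=q_nw_n$. The second then reads

$$q_n\kappa_n=\delta .\tag{5}$$

For two periodic sequences $q,q'$, or a periodic variation $\dot q$, summation over a period gives

$$\sum(\kappa_n-\kappa'_n)(q_n-q'_n)=-\sum w_nw'_n(\sigma_n-\sigma'_n)^2,\qquad \sum\dot\kappa_n\dot q_n=-\sum w_n^2\dot\sigma_n^2.\tag{6}$$

The symmetry $q_n\to q_{1-n}$ of (5) defines an involution $\iota$ conjugating $f$ to $f^{-1}$. Its fixed set in $U$ is $L=\{x=1/2\}$. The map $f$ sends the line $x=1/2$ bijectively onto the line $y=(1-\epsilon)/2$.

Thus $H_N$ counts the real solutions in $U$ of the *periodic problem* $f^Np=p$. Likewise, $\mathcal A_N$ counts those of the *Arnold problem* $p,f^Np\in L$. The latter are the solutions of (5) that are symmetric about $1/2$ and $N+1/2$. In particular, they have period $2N$.

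### B. Singular orbits

In the coordinates $(x_{n-1},x_n)\in\mathbb P^1\times\mathbb P^1$, the map is

$$x_{n+1}=\delta+\frac{(1-x_n)(1-\delta-x_{n-1})}{x_n}=x_{n-1}-(1-2\delta)+\frac{1-\delta-x_{n-1}}{x_n}.\tag{7}$$

We recall its singularities [3,4]. The indeterminacy points are $(1-\delta,0)$ and $(\infty,1)$, both outside $U$. An orbit can leave $U$ only by landing on $(1,\delta)$ or $(0,\infty)$. In the first case it then moves along $q=0$ by steps $-(1-\delta)$. In the second it alternates between the lines at infinity, moving by $-(1-2\delta)$ every two steps. If $|\delta|<1/2$, neither orbit meets an indeterminacy point.

The automorphism $(x_{-1},x_0)\mapsto(1-x_0,1-x_{-1})$ gives the same conclusion for $f^{-1}$. Hence:

**(P)** *For $0<|\delta|<1/2$, each $f^n$, $n\in\mathbb Z$, is holomorphic from $U$ to $\mathbb P^1\times\mathbb P^1$, jointly in $\delta$. An orbit that leaves $U$ never returns.*

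For these $\delta$, both problems have finitely many complex solutions (Appendix A).

### C. Bounded real orbits

Let $0<\delta<1/2$. By [5, Theorem 1.1 and Corollary 4.1], $K$ is a compact subset of $U$ on which $0<x<1$. Along an orbit in $K$, the $q_n$ therefore have constant sign. Their mean is $1-\delta$ by (4), so they are positive. Since $\sigma_n=2-2\delta+x_{n+1}-x_{n-1}$, equations (4) and (5) give

$$\sigma_n>1-2\delta,\qquad \tfrac12\delta(1-2\delta)<q_n<2 .\tag{8}$$

In the coordinates $(x,\log q)$, the map $f$ is a composition of two shears. Cutting these off gives a $C^\infty$ diffeomorphism of a torus that agrees with $f$ near $K$. By (8), this can be done smoothly in $\delta$ on compact intervals. We may thus apply smooth ergodic theory to $f|_K$.

## III. The real generating functions for $\epsilon$ large

We continue orbits from the degenerate equation $q_n\kappa_n=0$, in the spirit of the anti-integrable limit [9].

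### A. Blocks

Suppose that $q_0=q_\ell=0$, with $\ell\geq 2$, and that $q_n>0$ and $\kappa_n=0$ for $0<n<\ell$. Then $\sigma_n$ has period two, and $q_{n+2}-q_n=(-1)^nd$ with $d=\sigma_1-\sigma_0$.

If $\ell$ is even, this forces $d=0$ and $\ell=2$, and the sequence is $(0,2,0)$. If $\ell=2m+1$, then $\sigma_0=md$ and $\sigma_1=(m+1)d$, so that

$$q_{2j}=jd,\qquad q_{2j+1}=(m-j)d,\qquad d=\frac1m+\frac1{m+1}.\tag{9}$$

We call these sequences *blocks* of length $\ell$. Each is symmetric. Its sums $\sigma_n$ equal $2$ if $\ell=2$, and otherwise alternate between $2-\frac1{m+1}$ and $2+\frac1m$. At the junction of blocks of lengths $\ell$ and $\ell'$,

$$\kappa=e(\ell)+e(\ell'),\qquad e(2)=0,\qquad e(\ell)=\frac1{2\ell}\quad(\ell\text{ odd}).\tag{10}$$

**Lemma 1.** *Let $q$ be a termwise limit of positive solutions of (5) as $\delta\to0^+$. Between consecutive zeros, $q$ is a block. Two odd blocks are never separated by a run of two or more blocks of length $2$.*

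*Proof.* The first statement follows from (5) and (8).

For the second, suppose that a positive solution has $q_n\ge q_{n\pm2}$. Then $w_n\le w_{n+1}$ and $w_{n-1}\le w_{n-2}$. Hence $2\kappa_n\le\kappa_{n-1}+\kappa_{n+1}$, that is,

$$\frac2{q_n}\le\frac1{q_{n-1}}+\frac1{q_{n+1}}.\tag{11}$$

Consider a run with zeros at $0,2,\dots,2j$, where $j\ge2$. By (10), $\delta/q_n$ has a positive limit at $n=0,2j$, and tends to $0$ at the interior zeros. For small $\delta$, the largest of $q_0,q_2,\dots,q_{2j}$ is therefore an interior one. There the left side of (11) tends to $\infty$ and the right side tends to $1$, a contradiction. ∎

### B. The real cycles of a given period

Call a tiling of $\mathbb Z$ *admissible* if its tiles have lengths in $\{2,3,5,7,9,\dots\}$ and no two tiles of length $2$ are adjacent.

**Proposition 1.** *Fix $N$. For small $\delta>0$, the real $N$-periodic solutions of (5) are the constant $1-\delta$, together with exactly one solution for each $N$-periodic admissible tiling. As $\delta\to0$, that solution tends to the corresponding sequence of blocks.*

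*Proof.* We first show that $q\mapsto(q_n\kappa_n)_n$ has invertible differential at an admissible sequence of blocks. At a junction, $q_n=0$ and $\kappa_n>0$, so a vector in the kernel has $\dot q_n=0$. At every other site it has $\dot\kappa_n=0$. By (6), $\dot\sigma=0$, and hence $\dot q=0$. The inverse function theorem gives a unique nearby solution, which is real.

Conversely, take a convergent sequence of real $N$-periodic solutions with $\delta\to0^+$. By (5), each satisfies

$$\sum_{n=1}^{2N}\frac{(-1)^n}{q_n}=0.\tag{12}$$

If the limit has a zero, then (12) prevents all its blocks from having length $2$. It is then admissible by Lemma 1.

If the limit has no zero, periodicity forces $d=0$, and (12) gives $q\equiv1$. By (6), the kernel of the differential at $q\equiv1$ consists of alternating vectors. The differential of (12) is nonzero on any nonzero alternating vector. So (5) and (12) have at most one common solution near $q\equiv1$, namely the constant one. ∎

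### C. Proof of Theorem 1

An admissible tiling is a free sequence of *letters*, each consisting of an odd tile optionally preceded by a tile of length $2$. The letters have generating function

$$G(t)=\frac{t^3(1+t^2)}{1-t^2},\qquad 1-G(t)=\frac{1-t^2-t^3-t^5}{1-t^2}.$$

Periodic tilings have zeta function $1/(1-G)$, and the fixed point contributes $1/(1-t)$. The product is the first formula in (2).

By uniqueness, a solution is symmetric exactly when its tiling is. A half-integer centre of symmetry must be the midpoint of an odd tile. Between $1/2$ and $N+1/2$ we therefore see half an odd tile, any number of letters, an optional tile of length $2$, and half an odd tile. Including the fixed point,

$$\mathcal A_\infty(t)=\frac t{1-t}+\Bigl(\frac{t^{3/2}}{1-t}\Bigr)^2\frac{1+t^2}{1-G(t)}=\frac{t(1+t^4)}{(1-t)(1-t^2-t^3-t^5)}.\qquad∎$$

## IV. Complex cycles versus itineraries

We now need estimates valid for all $N$ at a fixed $\delta$. Below, constants $C$ never depend on the length of an orbit, and $\mathbb D_\rho$ is the open disc of radius $\rho$, with $\mathbb D=\mathbb D_1$.

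### A. Isolating boxes

Fix an odd $\ell_0\ge9$, and call the odd lengths $3\le\ell\le\ell_0$ *marked*. Let $\ell=2m+1$ be marked.

Given a complex pair $(q_m,q_{m+1})$ near the central pair of (9), extend it to a sequence $\hat q_n$ by the rule $\kappa_n=0$. The quantities $(\hat q_0,\sigma_0)$ are local coordinates, and

$$\hat q_\ell=(m+1)\sigma_0-\frac{m\sigma_0}{\sigma_0-1}-\hat q_0$$

has nonzero derivative in $\sigma_0$. So for small $r$ we can define a bidisc in $U$, independent of $\delta$, by

$$B_\ell=\{|s|<1,\ |u|<1\},\qquad s=\hat q_0/r,\qquad u=\hat q_\ell/r .$$

The involution $\iota$ exchanges $s$ and $u$. Let $B=\bigcup B_\ell$.

The sums occurring in blocks accumulate only at $2$. For small $r$, the closed boxes are therefore disjoint and avoid $\sigma=2$. Moreover, a pair of consecutive terms of a block lies in $\overline B$ only if it is the central pair of a marked block.

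**Lemma 2.** *For small $r$, there is $\delta_0>0$ such that, for $0<\delta<\delta_0$ and all $n\ge1$,*

$$p\in\overline B,\ f^np\in\overline B\quad\Longrightarrow\quad |u(p)|<\tfrac14,\quad |s(f^np)|<\tfrac14 .\tag{13}$$

*Also, $|s|,|u|<\frac14$ on $K\cap\overline B$. For each $M$, (13) holds for $n\le M$ throughout a connected open set $\Omega_M$ of complex $\delta$ that contains $(0,\delta_0)$ and a punctured disc about $0$.*

*Proof.* By symmetry, it suffices to follow the points $p\in\overline B_\ell$ with $|u|\ge\frac14$.

First let $\delta=0$. We have $\hat q_{2j}=rs+jd$ and $\hat q_{2j+1}=ru-(j-m)d$, where $d$ is within $O(r)$ of its value in (9). No term of index $n\ge m$ vanishes, so this is the forward orbit of $p$. The values of $\sigma_n$ show that it could return only to $\overline B_\ell$, and only when $n-m$ is even. But then $|\hat q_n-\hat q_m|\ge|d|$, so it never returns. By compactness, for any given $M$, there is no return within $M$ steps when $|\delta|$ is small.

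For positive $\delta$ we use a complex trapping region (real ones were found in [5]). At a point $(x_{-1},x_0)$ put $\omega=q_0/(1-\delta-x_{-1})$. By (4) and (7), two steps replace $(x_{-1},\omega)$ by

$$x_1=x_{-1}-(1-2\delta)+\frac1{\omega-1},\qquad \omega'=\omega\cdot\frac{x_1-\delta}{x_1}\cdot\frac{1-x_1}{1-\delta-x_1}.$$

Let $T=\{\operatorname{Re}x_{-1}<-1/\ell_0,\ |\omega|>2+1/\ell_0\}$, and suppose $0<2\delta<1/(\ell_0+1)$. On $T$ we have $|\omega-1|^{-1}<1-2\delta$, so $\operatorname{Re}x_1<\operatorname{Re}x_{-1}$. Both fractions in $\omega'$ then have modulus greater than $1$. Thus $f^2(T)\subset T$.

Orbits starting in $T$ avoid $K$ and $\overline B$, where both $x_{-1}$ and $x_0$ have real part greater than $-1/\ell_0$. For $\delta=0$, our orbit has

$$x_{\ell+2}=-\frac1{m+1}+O(r),\qquad\omega=2+\frac1m+O(r)$$

at the point $(x_{\ell+2},x_{\ell+3})$. So it enters $T$ for all small $\delta>0$, without first returning to $\overline B$.

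Finally, for fixed $n$, the property (13) is open in $\delta$, by (P) and compactness. This gives $\Omega_M$. ∎

From now on $0<\delta<\delta_0$, and we shall decrease $\delta_0$ finitely many times. The *itinerary* of an orbit records when it visits $B$, and which box it visits.

### B. Counting solutions with a given itinerary

**Lemma 3.** *The complex solutions of the periodic problem, repeated according to multiplicity, map injectively to the $N$-periodic tilings of $\mathbb Z$ with tiles of length at least $2$. The tiling without endpoints is allowed. A solution visits $B_\ell$ at time $n$ exactly when $n+\frac12$ is the midpoint of a tile of length $\ell$. The same holds for the Arnold problem, with tilings symmetric about $\frac12$ and $N+\frac12$.*

*Proof.* As $\delta$ varies, the solutions form an algebraic curve. It is an unramified covering of the $\delta$-plane outside a finite set. Perturbing $\delta$ splits each solution into solutions of the same total multiplicity. These can be continued within $\Omega_{2N}$ to arbitrarily small negative $\delta$. Their itineraries do not change, since by (13) these orbits never meet $\partial B$.

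It therefore suffices to treat small $\delta<0$. This is the golden mean regime of [4]. We obtain the coding directly, using the concavity argument familiar from hyperplane arrangements [10].

*The solutions are real and simple.* Apply (6) with $q'=\bar q$ and $\kappa_n=\delta/q_n$. The two sides have opposite signs, so $q=\bar q$. In the same way, the second identity in (6) excludes nonzero periodic solutions of the linearized recurrence.

*All $\sigma_n$ are positive.* Suppose $\sigma_0<0$. By symmetry we may assume $q_1<0$. Then $w_1=1-w_0+\delta/q_1>1-w_0>0$, so $q_2>0$. Next, $w_2=1-w_1+\delta/q_2<w_0<0$, so $q_3<0$. Repeating gives $w_0>w_2>w_4>\cdots$, which contradicts periodicity.

The sites where $q_n<0$ are thus never adjacent. We take them as the endpoints of the tiles. For two solutions with the same signs, the left side of (6) is nonnegative and the right side is nonpositive, so the solutions coincide.

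*The tiling determines the itinerary.* Define $q^*$ by placing (9) on each odd tile and blocks $(0,2,0)$ along each even tile. If there are no endpoints, put $q^*\equiv1$. Then $q_n^*\ge0$ vanishes where $q_n<0$, and $\kappa_n^*\ge0$ vanishes where $q_n>0$. So (6) gives

$$\sum\frac{(\sigma_n-\sigma^*_n)^2}{\sigma_n\sigma^*_n}+\sum\kappa_n^*|q_n|\le2N|\delta| .$$

Hence $\sigma\to\sigma^*$ as $\delta\to0^-$. If there is no odd tile, then $\sigma_n\to2$ and the orbit avoids $B$. Otherwise $q_n\to0$ at the ends of an odd tile, and so $q\to q^*$. The itinerary is then as stated. ∎

Put $\mu=10/7$. Since $G(0.69)<1<G(0.7)$, we have

$$0.69<1/\lambda_\infty<1/\mu=0.7 .$$

Let $c_g$ be the number of tilings of an interval of length $g$ with no marked tile. Then $c_0=c_2=1$. The sum of $\mu^{-\ell}$ over unmarked lengths is at most $(0.7^2+0.7^{11})/(1-0.7^2)<1$, so $c_g\le\mu^g$ by induction.

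Consecutive visits to $B_\ell$ and $B_{\ell'}$, at times $n<n'$, have *gap* $g=n'-n-(\ell+\ell')/2$. By Lemma 3, a periodic itinerary with gaps $g_i$ carries at most $\prod c_{g_i}$ solutions.

In either problem, a tiling is determined by its endpoints in $[1,N]$. Summing over the first and last of these gives

$$\#\{\text{complex solutions with a given itinerary, with multiplicity}\}\le C\mu^N.\tag{14}$$

This includes the itinerary with no visit.

### C. Words and their degrees

The following maps are crossed mappings in the sense of Hubbard and Oberste-Vorth [11].

A *word* $a$ of length $|a|=n\ge1$ is an itinerary on $[0,n]$ with visits at both ends. Let $\Gamma_a\subset B$ be the set of points that follow it. By (13), the intermediate points of an orbit from $B$ to $B$ avoid $\partial B$. So $\Gamma_a$ is open and closed in $B\cap f^{-n}B$.

For $p\in\Gamma_a$, call $(s(p),u(f^np))$ the *inputs* and $(u(p),s(f^np))$ the *outputs*. The outputs have modulus less than $\frac14$. By (P), the input map $\pi_a:\Gamma_a\to\mathbb D^2$ is therefore proper. Let $d_a$ be its degree.

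We also use *initial words*, which start on $L$ and end in $B$ after $n\ge1$ steps. Here $\Gamma_a\subset L$ has one input $u(f^np)$ and one output $s(f^np)$. Since $f^{-n}p=\iota f^np\in B$, the output bound and properness follow from (13) and (P), applied to the doubled orbit. *Final words* are their mirror images.

A *chain* is a sequence of words $a_1,\dots,a_k$ with matching boxes. It is either cyclic, or runs from an initial word to a final one. The orbit segments fit together exactly when each input equals the corresponding output of the neighbouring word. These equations have the form

$$F=\pi-O=0\quad\text{on }\prod_j\Gamma_{a_j},$$

where $\pi=\prod\pi_{a_j}$ and each component of $O$ has modulus less than $\frac14$.

Over the polydisc of radius $\frac12$, the homotopy $\pi-\tau O$, $0\le\tau\le1$, is proper. So $F$ has degree $\prod d_{a_j}$ there. Eliminating the intermediate points identifies the zeros of $F$, with their multiplicities, with the solutions that have this itinerary.

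Call a word *elementary* if it consists of two consecutive visits with gap $0$ or $2$. For small $\delta_0$, Proposition 1 shows that every elementary word occurs. It also provides initial and final words of bounded length for each box. Any word can therefore be completed to a chain by adding a word of bounded length and nonzero degree. From (14), and from $c_0=c_2=1$, we get

$$d_a\le C\mu^{|a|}\ \text{ for all words},\qquad d_a=1\ \text{ for elementary words}.\tag{15}$$

## V. Estimates for $\epsilon$ large

**A real horseshoe.** For an elementary word, the outputs are holomorphic functions $\mathbb D^2\to\mathbb D_{1/4}^2$ of the inputs, and are real at real inputs. By Cauchy's estimate they are $\frac13$-Lipschitz on $\overline{\mathbb D}{}_{1/4}^2$, in the maximum norm.

The contraction principle gives a unique orbit for each bi-infinite sequence of matching elementary words, and this orbit is real. The same estimate gives invariant cones. These orbits thus form a *basic set* $\Lambda_0\subset K$, that is, a transitive, locally maximal hyperbolic set. It is $\iota$-invariant. It is mixing, since it has cycles of periods $3$ and $5$.

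Each forward sequence of elementary words defines a stable curve of $\Lambda_0$. This curve is a holomorphic graph $u=g(s)$ with $|g|<\frac14$, and distinct sequences give disjoint graphs.

The letters of $\Lambda_0$ have generating function $G_0(t)=(1+t^2)\sum_{\ell\text{ marked}}t^\ell$. Hence

$$G_0(t)>1\ \Longrightarrow\ e^{h_{top}}>1/t .\tag{16}$$

**Real cycles have no intermediate gaps.** For small $\delta_0$, a real cycle has no gap $g\le\ell_0$ other than $0$ and $2$.

Suppose otherwise, and take a termwise limit of counterexamples as $\delta\to0$. At each of the two visits, the limit has $u=0$, since $u\neq0$ would force $q_{\ell+2}=ru-d<0$. Likewise it has $s=0$. So the limit contains the two marked blocks. The blocks between them have length at most $\ell_0$. None is odd, because that would produce a further visit. This contradicts Lemma 1.

For $t<1/\mu$, put

$$G_1(t)=G_0(t)+\sum_{\ell\text{ marked}}t^\ell\sum_{g>\ell_0}(\mu t)^g .$$

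Summing $\prod c_{g_i}$ over the remaining itineraries gives

$$G_1(t)<1\ \Longrightarrow\ H_N\le C\mu^N+\frac{Nt^{-N}}{1-G_1(t)} .\tag{17}$$

As $\ell_0\to\infty$, both $G_0$ and $G_1$ tend to $G$ on $(0,1/\mu)$. This interval contains the root $1/\lambda_\infty$ of $G=1$. Once (3) is proved, (16) and (17) will therefore give the limit in Theorem 2.

## VI. Real complexities versus entropy: the upper bound

**Proposition 2.** *For $0<\delta<\delta_0$, the upper growth rates of $H_N$ and $\mathcal A_N$ are at most $\max(e^{h_{top}},\mu)$.*

### A. A weighted Bézout inequality

Let $J$ be the Jacobian matrix of all the inputs and outputs of a word $a$. Let $v_a$ be the measure with density $\det(J^*J)$, restricted to the part of $\Gamma_a$ where the inputs have modulus less than $\frac34$. We claim that

$$v_a(\Gamma_a)\le Cd_a.\tag{18}$$

Let $O_a$ be the output map, and let $A$ be a matrix of norm at most $\frac12$ for the maximum norm. Then $\pi_a+AO_a$ is proper of degree $d_a$ over $\mathbb D_{7/8}^2$, and it maps the part in question into this bidisc. Its Jacobian determinant therefore has squared $L^2$ norm at most $Cd_a$ on that part.

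By the Cauchy–Binet formula, this determinant is a combination of the six minors of $J$, with coefficients $1,\pm A_{ij},\det A$. These coefficients are linearly independent functions of $A$. So finitely many choices of $A$ bound each minor, and (18) follows. For initial and final words, take $A$ scalar.

**Lemma 4.** *Let $a_1,\dots,a_k$ be a chain, and let $\varphi_j$ be a continuous plurisubharmonic function on $\Gamma_{a_j}$. Then*

$$\sum_{F(p_1,\dots,p_k)=0}e^{\sum_j\varphi_j(p_j)}\le\prod_j\Bigl(8\int e^{\varphi_j}\,dv_{a_j}\Bigr).$$

*Proof.* Let $Z(c)$ be the same sum over $F=c$, with multiplicities. It is the push-forward of a plurisubharmonic function by a finite proper holomorphic map. Hence it is plurisubharmonic on the polydisc of radius $\frac12$, and $Z(0)$ is at most its mean there.

Let $D\le2k$ be the dimension. On the preimage of this polydisc, all inputs have modulus less than $\frac34$. A change of variables gives

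$$Z(0)\le(4/\pi)^D\int_{|\text{inputs}|<3/4}e^{\sum\varphi_j}\,|\det DF|^2 .$$

The columns of $DF$ belonging to $p_j$ have the form $M_jJ_j$, where $M_j$ has Euclidean norm at most $\sqrt2$. The Hadamard–Fischer inequality gives $|\det DF|^2\le\prod_j4\det(J_j^*J_j)$. The integral now factorizes, and $4(4/\pi)^2<8$. ∎

### B. Choice of the weights

Fix $\beta>\max(h_{top},\log\mu)$. A *piece* is a word $a$ together with a continuous plurisubharmonic function $\varphi$ on $\Gamma_a$. It *covers* the open set $\{\varphi>0\}$, and its *cost* is

$$8e^{-\beta|a|}\int e^\varphi\,dv_a .$$

A piece is *plain* if $\varphi\equiv1$. By (15) and (18), a plain piece costs at most $C\alpha^{|a|}$, where $\alpha=\mu e^{-\beta}<1$.

**Lemma 5.** *There is a countable family of pieces, of total cost less than $\frac14$, that covers $\nu$-almost all of $K\cap B$ for every invariant probability measure $\nu$ on $K$.*

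*Proof.* It suffices to consider ergodic $\nu$ with $\nu(B)>0$.

**Measures of zero entropy.** By Lemma 2, the boxes and their complement partition $K$ into open and closed sets. By a theorem of Bowen [12, Theorem 2], the points that are generic for some measure of zero entropy form a set of zero entropy in his sense. This set can thus be covered by countably many cylinders, prescribing the itinerary at times $0,\dots,n_i-1$, with $\sum\alpha^{n_i}$ as small as we wish.

Keep the cylinders that begin with a visit. Prolong each of them, in all possible ways, up to the first visit at a time $\ge n_i$. The resulting plain pieces have total cost at most $C\sum\alpha^{n_i}$, which we make less than $\frac18$. By recurrence, they cover almost all of $K\cap B$ for each such measure.

**Strips.** A *frame* is a bidisc $R=\{|\xi|,|\eta|<1\}$ with $\overline R\subset U$, where $\xi,\eta$ are affine in $(x,q)$ with rational coefficients. A *strip* of length $n$ is a component $S$ of $R\cap f^{-n}R$ such that:

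- $S$ is invariant under complex conjugation and has a single itinerary on $[0,n]$;
- $(\xi,\eta\circ f^n)$ maps $S$ biholomorphically onto $\mathbb D^2$;
- $|\eta|\le\frac12$ and $|\xi\circ f^n|\le\frac12$ on $S$.

The *core* of $S$ is the compact part where $|\xi|,|\eta\circ f^n|\le\frac12$.

By Brouwer's theorem, every cyclic sequence of strips of length $n$ is followed by a real cycle of $f^n$ passing through their cores. Such cycles lie in $K$, and distinct cores are disjoint. Hence

$$\#\{\text{strips of length }n\text{ in }R\}\le e^{nh_{top}}.\tag{19}$$

**Weights on strips.** The construction adapts the classical use of holes in a planar set to build peak functions [13]. Fix $0<\gamma<\frac18$ with $2\gamma<\beta-h_{top}$.

A *hole* is a closed disc with rational centre $c$ and rational radius $\rho$, where $|c|\le\frac14$ and $\rho\le4^{-4}$. To it we attach

$$\psi(z)=\frac{\log|z-c|}{\log\rho}.$$

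Outside the hole, $\psi$ is harmonic and less than $1$. For $|z|\ge\frac12$ it is at most $\frac14$.

Consider data $\tau=(R,\Delta_s,\Delta_u,m_1,m_2)$, consisting of a frame, two holes and two positive integers. Let $S$ be a strip of length $n$ in $R$, and let $a$ be a word of length $m_1+n+m_2$. On

$$\Gamma_{a,S}=\{p\in\Gamma_a:f^{m_1}p\in S\}$$

put $X=\xi(f^{m_1}p)$ and $Y=\eta(f^{m_1+n}p)$. Call $(a,S)$ *suitable* if $\Gamma_{a,S}$ is nonempty and $X\notin\Delta_s$, $Y\notin\Delta_u$ throughout it. For a suitable pair, define

$$\varphi=n\max\{\psi_s(X)+\psi_u(Y)-2+2\gamma,\ -\tfrac12\}\tag{20}$$

on $\Gamma_{a,S}$, and $\varphi=-n/2$ on the rest of $\Gamma_a$.

Unless $f^{m_1}p$ is in the core, the first entry of the maximum is at most $-\frac34+2\gamma<-\frac12$. So $\varphi$ is continuous and plurisubharmonic on $\Gamma_a$. It is at most $2\gamma n$ everywhere.

The part of $\Gamma_a$ lying over the core has $v_a$-measure at most $C_\tau$, independently of $n$. Indeed, it is parametrized by $(X,Y)$ in a subset of $\overline{\mathbb D}{}^2_{1/2}$. Cauchy's estimate bounds the derivatives of $f^{m_1}p$ and $f^{m_1+n}p$ with respect to $(X,Y)$. By (P), $Df^{-m_1}$ and $Df^{m_2}$ are bounded on the compact sets of points of $\overline R$ that these maps send into $\overline B$.

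Since $\mu<e^{1/2}$, (15) and (18) give

$$\int e^\varphi dv_a\le C_\tau e^{2\gamma n}+Ce^{-n/2}\mu^{|a|}\le C'_\tau e^{2\gamma n}.$$

For given $\tau$, each strip belongs to a bounded number of suitable pairs. By (19), the pieces with data $\tau$ and strip length $n$ have total cost at most $C''_\tau e^{(h_{top}+2\gamma-\beta)n}$. This is summable in $n$.

There are countably many $\tau$. Keeping only $n\ge n_\tau$, with $n_\tau$ large, makes the total cost less than $\frac18$. Appendix B shows that, whatever the $n_\tau$, these pieces cover almost all of $K\cap B$ for every ergodic measure of positive entropy. ∎

### C. Proof of Proposition 2

There are at most $\ell_0^2$ first-return words of each length. Their plain pieces therefore have finite total cost, at most some $\Sigma\ge1$.

Let $K_j$ be the compact subset of $K\cap B$ not covered by the first $j$ pieces of Lemma 5. The intersection of the $K_j$ is null for every invariant measure. Fix $\theta>0$. By weak compactness, there is $j$ with $\sup_\nu\nu(K_j)<\theta$. It follows that, for large $N$, every orbit segment of length $N$ in $K$ meets $K_j$ at most $\theta N$ times. Let $n_*$ be the greatest length of these $j$ pieces.

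Take a real cycle that visits $B$. At the price of a factor $N$, assume that time $0$ is a visit. Cut $[0,N]$ successively as follows:

- If the current point is covered by one of the $j$ pieces that fits in the remaining time, use the first such piece.
- Otherwise, use the plain first-return piece.

The second rule is used at most $\theta N+n_*$ times.

By Lemma 4, the number of orbits giving a specified sequence of pieces is at most $e^{\beta N}$ times the product of their costs. Divide each cost arising from the second rule by $4\Sigma$, compensate by the corresponding factor, and sum over all sequences. Using (14) for the cycles that avoid $B$, we obtain

$$H_N\le C\mu^N+Ne^{\beta N}(4\Sigma)^{\theta N+n_*}\sum_{k\ge0}\bigl(\tfrac14+\tfrac14\bigr)^k .$$

Now let $N\to\infty$, then $\theta\to0$, and finally $\beta\to\max(h_{top},\log\mu)$.

For the Arnold problem, (14) bounds the solutions with no visit in $[1,N-1]$. For the others, cut off an initial word ending at the first such visit, and a final word starting at the last. Their plain pieces again have finite total cost. Cut the middle as before. The same bound follows, up to a constant factor. ∎

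## VII. Real complexities versus entropy: the lower bound

Fix $t_1$ with $1/\lambda_\infty<t_1<0.7$. Then $1<G(t_1)<1.003$ and $t_1^7>0.07$. We can therefore choose $\ell_0$ so that

$$G_0(t_1)>1,\qquad G_1(t_1)-t_1^7<1 .\tag{21}$$

Let $\epsilon_0$ correspond to the resulting $\delta_0$. By (16), $e^{h_{top}}>1/t_1>\mu$. Proposition 2 thus gives the upper bound in (3).

By Katok's horseshoe theorem [6, Theorem S.5.9 of the Supplement], $K$ contains basic sets with entropy arbitrarily close to $h_{top}$. Let $\Lambda$ be one, with entropy $h(\Lambda)>-\log t_1$. We connect it to $\Lambda_0$.

**Lemma 6.** *The unstable manifolds of $\Lambda$ meet the stable manifolds of $\Lambda_0$ transversally at some real point.*

*Proof.* From each box $B_\ell$, consider the three words with gap $0$ leading to $B_3$, $B_5$ and $B_7$. Their real points form three disjoint bands, each crossing the real square from $s=-1$ to $s=1$. Call the word whose band lies between the other two the *middle word* of $B_\ell$.

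Forbidding the middle words removes a letter of length at most $7$ at every step of the count in (17). By (21), only $O(Nt_1^{-N})$ real fixed points of $f^N$ avoid all middle words. The cycles of a basic set grow at the rate of its entropy. So some periodic point $p\in\Lambda\cap B_\ell$ lies in a middle band.

The real unstable curve $W^u(p)$ leaves $B_\ell$. Otherwise, all its points would visit $B$ infinitely often in both time directions. By (13) and connectedness, they would all have the itinerary of $p$. The unstable manifold of the orbit of $p$ meets $\Lambda$ in a dense subset, so $\Lambda$ would carry only finitely many itineraries. Then (14) would give $h(\Lambda)\le\log\mu$, which is false.

Follow $W^u(p)$ from $p$ to its first exit from $B_\ell$. By (13), $|s|<\frac14$ along this analytic arc, so the arc ends on $u=\pm1$. It therefore crosses every stable curve $u=g(s)$ of $\Lambda_0$ in one of the two outer bands.

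For transversality we use the argument of [14, Lemma 6.4]. In that band, choose stable curves $g_k\to g$ with $g_k\ne g$. The crossings with $g_k$ accumulate at a zero of $u-g(s)$ on the arc, of finite order $m$. In a complex local parameter $z$ on the arc, $u-g(s)=z^m$.

The functions $b_k=g_k(s)-g(s)$ have no zeros and tend to $0$. For large $k$, each of the $m$ equations $z=b_k(z)^{1/m}$ has a root near $0$, by Rouché's theorem. These roots are distinct. They account for all $m$ nearby roots of $z^m=b_k(z)$, so they are simple. The real crossing with $g_k$ is therefore transverse. ∎

**Proof of Theorem 2.** Applying Lemma 6 to $\iota\Lambda$ gives a transverse connection in the opposite direction as well. So $\Lambda$ and $\Lambda_0$ are homoclinically related, and they lie in a common basic set $\Lambda'\subset K$. This set is mixing because $\Lambda_0$ is.

Let $P\in B_3$ be the point of the $3$-cycle of $\Lambda_0$. By uniqueness, $P$ lies on $L$. In $B_3$ this line is the diagonal $s=u$, which is transverse to both the stable and the unstable direction at $P$.

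Since $\Lambda'$ is a mixing basic set, any fixed neighbourhood of $P$ contains at least $ce^{Nh(\Lambda')}$ fixed points of $f^N|_{\Lambda'}$ for all large $N$, where $c>0$. If the neighbourhood is small, each of these orbit segments is closely shadowed by a real segment that begins and ends on $L$. By expansivity, distinct fixed points give distinct segments. Hence

$$H_N,\ \mathcal A_N\ \ge\ c\,e^{Nh(\Lambda)}\qquad\text{for all large }N .$$

Letting $h(\Lambda)\to h_{top}$ proves (3). Section V then gives the limit $\lambda_\infty$.

It remains to prove continuity. Basic sets persist under perturbation, so $h_{top}$ is lower semicontinuous in $\epsilon$. By (8), a limit of invariant measures on the sets $K$ for nearby parameters is supported on $K$. The entropy $h_\nu(f)$ is jointly upper semicontinuous in the $C^\infty$ diffeomorphism $f$ and the measure $\nu$ [15]. The variational principle therefore gives upper semicontinuity. ∎

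## VIII. Conclusion

The identification $h_{real}=\lambda_{real}$ proposed in [1] holds on a whole half-line of positive parameters, and both numbers equal $e^{h_{top}}$ there. The rational expressions at infinity count tilings by odd lengths $\ell\ge3$ and isolated tiles of length $2$. The limits $N\to\infty$ and $\epsilon\to\infty$ of the growth rates can be taken in either order.

We have not computed $\epsilon_0$, and we do not claim that the generating functions are rational at finite $\epsilon$. The proof needs $e^{h_{top}}$ to exceed the rate $\mu$ at which complex cycles can multiply along a single itinerary. It does not settle the identification for general $0<\epsilon\le\epsilon_0$.

## Appendix A: Finiteness of the number of cycles

For negative $\epsilon$ this is proved in [4]. Here $\delta$ is complex, with $0<|\delta|<\frac12$. The fixed points of $f^N$ in $U$ form an affine variety, so it suffices to show that this variety is compact.

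Suppose it is not. Take a sequence of cycles converging in $(\mathbb P^1\times\mathbb P^1)^N$, with some limit point outside $U$. By (P), all the limit points are outside $U$.

Suppose that some limiting $x_n$ is finite. Then either $x_{n+1}=x_n-(1-\delta)$, or else $x_{n+1}=\infty$ and $x_{n+2}=x_n-(1-2\delta)$ by (7). The real parts of the finite values thus decrease forever, which contradicts periodicity.

So all $x_n\to\infty$, and (7) gives $x_{n+1}/x_{n-1}\to1$. After shifting indices and passing to a subsequence, $x_0/x_1$ has a finite limit $\rho$. Summing (7) over the odd $n$ in a period $2N$ gives $\rho=2\delta-1\ne0$. Summing over the even $n$ gives $1/\rho=2\delta-1$. Hence $\delta\in\{0,1\}$, a contradiction. ∎

## Appendix B: Measures of positive entropy

We complete the proof of Lemma 5. Let $\nu$ be ergodic, with positive entropy and $\nu(B)>0$. By Ruelle's inequality, it has one positive and one negative Lyapunov exponent.

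**Frames along orbits.** For almost every $p$ we can choose, measurably, a frame $R_p$ with the following properties:

- $|\xi(p)|,|\eta(p)|\le\frac18$, and $\overline R_p$ avoids $\partial B$ and the lines $x=0,1$.
- In the frames $R_p$ and $R_{f(p)}$, the map $f$ is a diagonal map plus an error. The diagonal map uniformly contracts $\xi$ and uniformly expands $\eta$. The error is as $C^1$-small on the closed bidisc as we wish.

These are the Lyapunov charts of [6], rescaled by their tempered radii and slightly perturbed to be rational. They are affine and $f$ is holomorphic near $K$, so the estimates hold on complex bidiscs.

The graph transform has two standard consequences. First, the points whose backward orbits follow these frames form an unstable disc $W^u_{loc}(p)$. It is a graph over $\eta\in\mathbb D$, and $f^{-k}$ contracts it exponentially. Stable discs are defined in the same way.

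Second, suppose that $R_p=R_{f^np}$ and that $n$ is large. Then the points that follow the frames for $n$ steps form a strip $S$. At given $\xi$, its points are exponentially close to $W^s_{loc}(p)$. At given $\eta$, the points of $f^nS$ are exponentially close to $W^u_{loc}(f^np)$.

**Unstable discs contain escaping points.** Let $E=B\cap\{|u|>\frac14\}$. By (13), points of $E$ never return to $B$. We claim that, for almost every $p$, some forward image of $W^u_{loc}(p)$ meets $E$.

Every point of this disc has visited $B$ in the past, because the orbit of $p$ has. So $|s|<\frac14$ on $f^nW^u_{loc}(p)\cap B$. If $f^nW^u_{loc}(p)$ misses $E$, this intersection lies in the compact set $\{|s|,|u|\le\frac14\}$. By connectedness, the whole image then lies in $B$ whenever $f^np$ does. Cauchy's estimate would bound the unstable derivative at all return times, contradicting the positive exponent. This proves the claim.

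There is therefore a closed disc $\Delta\subset\mathbb D$, and a set of $p$ of positive measure, such that some iterate sends the part of $W^u_{loc}(p)$ over $\Delta$ into $E$.

**Holes at small scales.** For almost every $p$, the point $f^kp$ lies in this set for arbitrarily large $k$. In the coordinate $\eta$, the map $f^{-k}:W^u_{loc}(f^kp)\to W^u_{loc}(p)$ is a univalent function $g_k$ on $\mathbb D$, with $g_k'(0)\to0$.

By Koebe's distortion theorem, $g_k(\Delta)$ contains a rational disc, with centre $c$ and radius $\rho$, such that

$$|\eta(p)-c|\le C_\Delta\,\rho,\qquad \rho\to0\ \text{ as }k\to\infty .$$

For large $k$ this disc is a hole $\Delta_u$, and $C_\Delta\rho<\rho^{1-\gamma}$. Thus $\psi_u(\eta(p))>1-\gamma$.

Since $E$ is open, there is an integer $m$ such that the $1/m$-neighbourhood of the part of $W^u_{loc}(p)$ over $\Delta_u$ enters $E$ within $m$ steps. The same argument for $f^{-1}$ gives a hole $\Delta_s$ with $\psi_s(\xi(p))>1-\gamma$, with $E$ replaced by $B\cap\{|s|>\frac14\}$. We take $m$ large enough for both holes.

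**The covering.** The data $(R_p,\Delta_s,\Delta_u,m)$ take countably many values, so they are constant on a set $Q$ of positive measure. After shrinking $Q$, there is $m_2>m$ with $f^{m_2}Q\subset B$.

By ergodicity, for almost every $p\in K\cap B$ there is $m_1>m$ with $f^{m_1}p\in Q$. There are then infinitely many $n$ with $f^{m_1+n}p\in Q$. For such a large $n$, let $S$ be the strip through $f^{m_1}p$, and let $a$ be the itinerary of $p$ on $[0,m_1+n+m_2]$.

A point of $\Gamma_{a,S}$ with $Y\in\Delta_u$ would enter $E$ before its last visit to $B$, which is impossible. The case $X\in\Delta_s$ is excluded in the same way, using the first visit. So $(a,S)$ is suitable for all large such $n$. Finally, at $p$ both $\psi_s(X)$ and $\psi_u(Y)$ exceed $1-\gamma$, so (20) gives $\varphi(p)>0$. ∎
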